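\documentclass[prl,amsmath,amssymb,twocolumn]{revtex4}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tF}{\widetilde{F}}
\begin{document}

\title{Exact Transparency of Correlated Bi-Layer Structures:\\
From Folded Stacks to Random Metamaterials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive, without perturbation theory, the Lyapunov exponent of
bi-layer stacks whose widths are correlated by the paperfolding rule.
The expression holds for any frequency, impedance contrast and
amplitude of the width variations, in photonic crystals and in
metamaterials. With left-handed layers it vanishes identically in
frequency windows that can span an octave. We then prove that exact
windows also exist in {\it random} stacks, whose widths take finitely
many values and have positive entropy per layer. Thus, Kotani's
restrictions on one-dimensional transparency fail for metamaterials.
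In particular, arbitrarily weak correlated disorder can open an
exactly transparent window in a stack of zero average index.
\end{abstract}

\maketitle

{\it Introduction.} Wave transmission through a long layered
structure is governed by the Lyapunov exponent (LE) $\lambda$, the
inverse of the localization length. For bi-layer arrays with weakly
disordered widths, Izrailev and Makarov \cite{IM09} expressed
$\lambda$ through the power spectra of the disorder. Their formula
covers photonic crystals as well as stacks of right-handed (RH) and
left-handed (LH) materials. It vanishes wherever the spectra do, which
suggests a way to design windows of transparency \cite{IK99,IKM12}.
However, it is of second order in the disorder. It also excludes the
RH-LH quarter stack, which has zero average index and no spectral
bands \cite{IM09,Li03}.

Later work has pushed the suppression of localization to higher
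orders. In RH-LH stacks with compositional disorder the LE is of
fourth order and scales as $\omega^8$ \cite{Ao07,TIM12}. Disorder with
a gap in its spectrum gives a LE of fourth or still higher order
\cite{T02,Lu09,KT23,Va25,YVT26}, but these expansions do not establish
an exact window (see the discussion in Ref.~\cite{YVT26}). Kotani's
theory sets a general limit. If the LE of an ergodic Schr\"odinger
operator vanishes on a set of positive measure, the potential is
determined by its past \cite{K84}. This extends to Sturm-Liouville
equations with positive coefficients \cite{M86}. A lattice potential
with finitely many values must even be periodic \cite{K89}.

In this Letter we obtain two non-perturbative results. The first is
an exact expression for the LE of a class of correlated, aperiodic
bi-layers that includes the RH-LH quarter stack. The second is a proof
that random RH-LH stacks, with finitely many widths and positive
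entropy, can have $\lambda=0$ throughout a frequency interval. Both of
Kotani's conclusions therefore fail for metamaterials. His argument
requires the phase of the wave to be monotonic in frequency
\cite{AK15}, and LH layers break this condition.

{\it Model.} As in Ref.~\cite{IM09}, we consider lossless $a$ and $b$
layers with constant refractive indices $n_{a,b}$, permeabilities
$\mu_{a,b}$ and impedances $Z_{a,b}>0$. The $a$ layers are RH, and the
$b$ layers are either RH or LH. A layer of width $d$ has the optical
width $\tau=|n|d/c$ and the phase $\varphi=\omega\tau$. The contrast is
described by
\begin{equation}
e^{2\alpha}=\frac{Z_a}{Z_b},\qquad
r=\frac{Z_a-Z_b}{Z_a+Z_b}=\tanh\alpha\neq0 .
\end{equation}
With $Z_0=\sqrt{Z_aZ_b}$, the field vector
$(\psi,-cZ_0\psi'/\omega\mu)$ is continuous at the interfaces. Its
value at the left edge of an $a$ layer is obtained from that at the
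right edge by the matrix
\begin{equation}\label{A}
A(\varphi)=\begin{pmatrix}\cos\varphi&e^{\alpha}\sin\varphi\\
-e^{-\alpha}\sin\varphi&\cos\varphi\end{pmatrix}.
\end{equation}
For a $b$ layer one changes the sign of $\alpha$, and also that of
$\varphi$ if the layer is LH. We denote a stack and its transfer matrix
by the same letter. The transmittance of a stack $M$ between leads of
impedance $Z_0$ is $T=4/(2+\|M\|^2)$, where $\|\cdot\|$ is the
Frobenius norm.

The {\it mirror image} $\widetilde M$ of a stack is formed by reversing
the order of the layers and interchanging the two materials, with all
optical widths kept. Let
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$K=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then
\begin{equation}\label{mirror}
\widetilde M=SM^{-1}S^{-1},\qquad
S=\begin{cases}iK,&\text{RH-RH},\\ J,&\text{RH-LH}.\end{cases}
\end{equation}
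For one layer this follows from Eq.~\eqref{A}, and both sides reverse
products. In either case $\det S=1$, $\tr S=0$, $S^2=-1$ and
$\|\widetilde M\|=\|M\|$. In the RH-LH case $\widetilde M$ is the
transpose of $M$.

Take any finite stack $P$, which we call the {\it seed}. Starting from
the empty stack $F_0$, define
\begin{equation}\label{fold}
F_{k+1}=F_k\,P\,\tF_k .
\end{equation}
Thus $F_3=PP\tP PP\tP\tP$, and the limit is the regular paperfolding
sequence \cite{DMP82} in the letters $P$ and $\tP$. For every $k$ it
consists of alternating blocks $F_k$ and $\tF_k$, separated by single
seeds. If $P$ is one $ab$ cell, the phases in the $n$th cell are
\begin{equation}\label{minus}
\varphi_a(n)=\varphi+\xi_n,\quad\varphi_b(n)=\varphi-\xi_n,\quad
\xi_n=\pm\xi .
\end{equation}
This is the quarter stack with the ``minus-correlations'' of
Ref.~\cite{IM09}, but here $\xi$ need not be small.

{\it Method.} We first reduce the problem to a one-dimensional map.
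Put $X_k=F_k\tP$ and $g=\tP^{-1}S=SP$. By Eqs.~\eqref{mirror} and
\eqref{fold},
\begin{equation}\label{comm}
X_{k+1}=X_k\tP^{-1}\widetilde X_k\tP=X_k\,g\,X_k^{-1}g^{-1}.
\end{equation}
For unimodular $2\times2$ matrices the Cayley-Hamilton theorem gives
$X^{-1}=\tr X-X$ and $XgX=\tr(Xg)X-g^{-1}$. Hence
\begin{equation}\label{CH}
X_{k+1}=\tr(X_k)X_k-\tr(X_kg)X_kg^{-1}+g^{-2}.
\end{equation}
The seed enters through two numbers,
\begin{equation}
2\cos\gamma=\tr P,\qquad t=\tr g .
\end{equation}
Here $\gamma$ is the Bloch phase of the periodic array of seeds, and
it may be complex. We have $\tr X_0=2\cos\gamma$ and
$\tr(X_0g)=\tr S=0$. For $k\ge1$ the matrix $X_kg$ is conjugate to $g$,
so that $\tr(X_kg)=t$. We now take the trace of Eq.~\eqref{CH}, using
$\tr(Xg^{-1})=t\tr X-\tr(Xg)$ and $\tr g^{-2}=t^2-2$. For
$y_k=\tr X_k-2$ this yields
\begin{equation}\label{map}
y_{k+1}=y_k(y_k-\beta),\qquad y_1=\beta+4\cos^2\gamma,
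\end{equation}
where $\beta=t^2-4$. Since $tg^{-1}=1+g^{-2}$, Eq.~\eqref{CH} itself
becomes, for $k\ge1$,
\begin{equation}\label{lin}
X_{k+1}-1=(X_k-1)(1-g^{-2}+y_k)+y_k .
\end{equation}

Trace maps are a standard tool for aperiodic chains \cite{KKT83}. The
quadratic map for traces of iterated commutators is due to J\o rgensen
and to Brooks and Matelski \cite{J76,BM81}, and words that correct
their own errors are used in quantum compiling \cite{BG21}. What is
specific here is that the symmetry \eqref{mirror} produces the inverse
matrices in Eq.~\eqref{comm} from layers of positive width.

{\it Localization length.} Consider
$\lambda=\lim2^{-k}\ln\max(1,|y_k|)$. It is zero if the orbit
\eqref{map} is bounded. Otherwise $|y_k|\to\infty$, because
$|y_{k+1}|>2|y_k|$ once $|y_k|>|\beta|+2$. Writing
$y_{k+1}=y_k^2(1-\beta/y_k)$ and telescoping, we find
\begin{equation}\label{LE}
\lambda=\frac12\ln|y_1|+\sum_{k=1}^{\infty}\frac{1}{2^{k+1}}
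\ln\left|1-\frac{\beta}{y_k}\right| .
\end{equation}
In this case $\ln|y_k|=2^k\lambda+o(1)$, so $\lambda>0$.

Let us prove that $\lambda$ is the LE per seed. In both cases
$\ln(1+|y_k|)=2^k\lambda+O(1)$. Below, $C$ denotes constants that do
not depend on the length of the stack. Equation~\eqref{lin} gives
$\|X_{k+1}\|\le C(1+|y_k|)\|X_k\|$, while
$\|X_k\|\ge(1+|y_k|)/C$. Therefore
\begin{equation}\label{Fk}
\ln\|F_k\|=\ln\|\tF_k\|=2^k\lambda+O(k).
\end{equation}
Any segment $M$ of $N\ge2$ consecutive seeds splits into dyadic
blocks, at most two of each length $2^j\le N$. Each block is $F_j$ or
$\tF_j$ followed by one seed. Hence
$\ln\|M\|\le N\lambda+O(\ln^2N)$.

For the converse, take the least $k$ with $N\le2^k$. The segment then
lies in one of the four stacks $F_kf\tF_k$, $\tF_kfF_k$, where $f=P$ or
$\tP$. All four occur in $F_{k+3}$, whose separators are
$P,P,\tP,P,P,\tP,\tP$. Thus $F_{k+3}=UMV$ and
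$\|M\|\ge\|F_{k+3}\|/(\|U\|\|V\|)$. We apply Eq.~\eqref{Fk} to the
numerator and the upper bound to the segments $U$ and $V$. As a result,
{\it every} segment of $N$ seeds obeys
\begin{equation}\label{TN}
\ln T=-2\lambda N+O(\ln^2N).
\end{equation}

Equations~\eqref{map} and \eqref{LE} are our first result. They hold at
every frequency and contain no small parameter. The localization length
is the mean thickness of a seed divided by $\lambda$. The quantity
$2\lambda$ is the Green function of a quadratic Julia set, evaluated at
$y_1$, as in the hierarchical Jacobi matrices of Ref.~\cite{BBM82}. We
now turn to the consequences.

{\it Conventional Photonic Layered Media.} If both materials are RH,
then $t$ is imaginary and $\beta\le-4$. For the stack \eqref{minus},
$\beta=-4-4\sinh^2\!\alpha\,\sin^22\xi$. The substitution
$y_k=\beta u_k$ gives the logistic map $u_{k+1}=|\beta|u_k(1-u_k)$. For
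$|\beta|>4$ its bounded orbits form a repelling Cantor set. The LE
vanishes only if $u_1$ falls on this set, and there is no attracting
fixed point to protect a window.

{\it Metamaterials.} From now on the $b$ layers are LH. Then $t$ is
real, and $y_1=\|P\|^2-2=4(1-T_P)/T_P\ge0$, where $T_P$ is the
transmittance of one seed.

Suppose that $|\cos\gamma|\le1/2$ and $t^2\le6$. By Eq.~\eqref{map},
$-1\le\beta\le2$ and $0\le y_1\le1+\beta$. The parabola $y(y-\beta)$
equals $1+\beta$ at both ends of the interval $[-1,1+\beta]$, and its
minimum is $-\beta^2/4\ge-1$. This interval is therefore invariant. On
the other hand, if $|\cos\gamma|>1/2$ and $y_1>0$, induction gives
$y_{k+1}\ge4y_k\cos^2\gamma$ and the orbit escapes. Consequently,
\begin{equation}\label{window}
\begin{aligned}
\lambda&=0&&\text{if }|\cos\gamma|\le1/2\text{ and }t^2\le6,\\
\lambda&>0&&\text{if }|\cos\gamma|>1/2\text{ and }T_P<1 .
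\end{aligned}
\end{equation}
The transparent frequencies form the middle third,
$\pi/3\le\gamma\le2\pi/3$, of a Bloch band of the seed, as long as
$t^2\le6$.

The simplest seed is a single $a$ layer of optical width $\tau$. The
folded stack then has layers of optical widths $\tau$, $2\tau$ and
$3\tau$, and
\begin{equation}\label{single}
\cos\gamma=\cos\omega\tau,\qquad t^2=\frac{4\sin^2\omega\tau}{1-r^2}.
\end{equation}
For $r^2\le1/3$, that is, for impedance ratios up to $2+\sqrt3$, the LE
vanishes in the whole octave $\pi/3\le\omega\tau\le2\pi/3$ and in its
translates by multiples of $\pi$. It is positive at all other
frequencies, except where $\sin\omega\tau=0$.

A stronger property holds under the conditions
\begin{equation}\label{W}
|\cos\gamma|<1/2,\qquad t^2<9/2 ,
\end{equation}
which imply $-1<\beta<1/2$. The orbit now stays in $[0,y_1]$ if
$\beta\le0$, and in $[-\beta^2/4,y_1]$ if $\beta>0$. On these intervals
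$|y-\beta|<1$, so $y_k\to0$ geometrically. The eigenvalues $z^{\pm1}$
of $g$ satisfy
\begin{equation}\label{contr}
|1-z^{\pm2}|<1 .
\end{equation}
Indeed, $|1-z^{\pm2}|^2=4-t^2$ for $3<t^2\le4$, and $1/2<z^2<2$ for
$4<t^2<9/2$. It follows from Eq.~\eqref{lin} that $X_k\to1$. Long
blocks of the stack thus become invisible, in amplitude and in phase.

{\it Random Stacks.} The folded stack is aperiodic but deterministic.
We now show that the contraction \eqref{contr} leaves room for true
randomness. Let $I$ be a compact set of frequencies on which
Eq.~\eqref{W} holds. We call a family of stacks {\it transparent} on
$I$ if there are constants $T_0>0$ and $p\ge0$ such that
\begin{equation}\label{bound}
T\ge T_0N^{-p}
\end{equation}
for all $\omega\in I$ and all segments of $N$ seeds in all members of
the family. This implies $\lambda=0$ on $I$. Our second result has two
parts.

(i) {\it There is a stationary ergodic sequence of seeds $P$ and $\tP$,
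with positive entropy per seed, whose realizations are transparent on
$I$.}

(ii) {\it For every $\Delta>0$ there are $m$ and $\sigma>0$, with
$2^{-m}<\Delta$, such that the following holds. Add independent,
identically distributed errors, bounded by $\sigma$, to the optical
widths of all layers of $F_k$ outside every $2^m$-th seed. For each
$k\ge m$ there is a set of realizations of probability at least
$\exp(-\Delta2^k)$, and together these sets are transparent on $I$.}

{\it If $t^2<4$ on $I$, then $p=0$ in both parts, so the transmittance
stays above a constant for all lengths.}

The idea is that the two halves in Eq.~\eqref{fold} need not be exact
mirror images. It is enough that their matrices nearly agree, and this
costs little entropy because there are few bounded analytic functions
at a given resolution \cite{KT59}. Sets of sequences with positive
entropy and zero exponents are known for fixed families of maps
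\cite{BBD14}. Here one set has to serve a continuum of frequencies.

{\it Step 1: contraction.} For any stacks $F$ and $F'$, put
$X=F\tP=1+E$ and $Y=F'\tP=1+E'$. As in Eq.~\eqref{comm},
\begin{equation}\label{join}
(FP\tF')\tP=XgY^{-1}g^{-1},
\end{equation}
also for complex $\omega$. The linear map $LE=E-gEg^{-1}$ has the
eigenvalues $0,0,1-z^{\pm2}$. By Eq.~\eqref{contr}, its spectral radius
is below some $q<1$ on a compact complex neighborhood of $I$. On this
neighborhood the norm $|E|=\sup_{j\ge0}q^{-j}\|L^jE\|$ satisfies
$\|E\|\le|E|\le C\|E\|$ and $|LE|\le q|E|$.

If $|E|,|E'|\le\delta\le1$, the right-hand side of Eq.~\eqref{join} is
$1+LE+g(E-E')g^{-1}+O(\delta^2)$. We can therefore fix small
$\eta,\delta_0>0$ and a number $q_1<1$ such that
\begin{multline}\label{step}
|E|,|E'|\le\delta\le\delta_0,\quad|E-E'|\le\eta\delta\\
\Longrightarrow\quad|XgY^{-1}g^{-1}-1|\le q_1\delta .
\end{multline}
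Since $X_k\to1$ on $I$, each point of $I$ has a complex neighborhood on
which some $|X_k-1|\le\delta_0$. Equation~\eqref{step} with $X=Y$ then
gives uniform convergence there. By compactness, there is $w>0$ such
that $X_k\to1$ uniformly on $D_0$, where
\begin{equation}
D_j=\Big\{\omega\in\mathbb C:\ {\rm dist}(\omega,I)<w+\frac{w}{j+1}\Big\}.
\end{equation}

{\it Step 2: selection.} Let $\mathcal A_0$ be any statistical ensemble
of stacks $F$, each made of $N_0-1$ seeds with or without errors, such
that $|F\tP-1|\le\delta_0$ on $D_0$. We construct sets $\mathcal A_j$
whose members obey
\begin{equation}\label{induct}
|F\tP-1|\le\delta_j=\delta_0q_1^{\,j}\quad\text{on }D_j .
\end{equation}

Suppose that $\mathcal A_j$ is given, and let $w_j=w/[(j+1)(j+2)]$. The
functions $E=F\tP-1$ are analytic. By the Cauchy estimate,
$\|dE/d\omega\|\le2\delta_j/w_j$ within the distance $w_j/2$ of
$D_{j+1}$. Choose a net of $O(w_j^{-2})$ points in $D_{j+1}$, with a
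spacing equal to a small fixed multiple of $\eta w_j$. At these points,
round the entries of $E/\delta_j$ to a small fixed multiple of $\eta$.
Two stacks with the same rounded values satisfy
$|E-E'|\le\eta\delta_j$ on all of $D_{j+1}$. This divides
$\mathcal A_j$ into at most $\mathcal N_j=\exp[C(j+1)^4]$ classes. We
take the most probable class $\mathcal B_j$ and set
\begin{equation}
\mathcal A_{j+1}=\{FP\tF':\ F,F'\in\mathcal B_j\}.
\end{equation}
By Eq.~\eqref{step}, the bound \eqref{induct} holds at level $j+1$.

A member of $\mathcal A_j$ is assembled from $2^j$ members of
$\mathcal A_0$. Let $\Pi_j$ be the probability of $\mathcal A_j$ when
these are drawn independently. Then $\Pi_0=1$ and
$\Pi_{j+1}\ge(\Pi_j/\mathcal N_j)^2$, whence
\begin{equation}\label{cost}
\Pi_j\ge\exp(-H2^j),\qquad
H=\sum_{i=0}^{\infty}2^{-i}\ln\mathcal N_i<\infty .
\end{equation}
The essential point is that $H$ depends neither on $\mathcal A_0$ nor
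on $N_0$.

{\it Step 3: transmission.} Let $G=FP\tF'\in\mathcal A_j$. An initial
part of $G$ is either an initial part of $F$, or it is obtained from
$G$ by removing $\widetilde Q$, where $Q$ is an initial part of $F'$.
In the second case its matrix is
\begin{equation}
G\widetilde Q^{-1}=GSQS^{-1}=(G\tP)\,g\,QS^{-1}.
\end{equation}
Iterating, we write any initial part of $G$ as a product of three
matrices. The first is a product of at most $j$ factors $(1+E_i)g$,
with distinct levels $i$ and $|E_i|\le\delta_i$. The second is an
initial part of a member of $\mathcal A_0$, and the third is a power of
$S$. The norm of an initial part is thus at most $C^{j+1}$ on $I$, with
$C$ now depending on $N_0$. If $t^2<4$, then $g$ is an isometry in a
suitable norm, uniformly on $I$. Since $\sum\delta_i<\infty$, the bound
is then independent of $j$.

A stack of any higher level consists of members of $\mathcal A_j$ and
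their mirror images, separated by single seeds. A segment of
$N\le N_02^j$ seeds meets at most two of these blocks. Its matrix is a
product of at most one seed and a bounded number of initial parts,
their inverses and their mirror images. Taking the least such $j$ gives
Eq.~\eqref{bound} for all the sets $\mathcal A_j$ at once, with $p=0$
when $t^2<4$.

{\it Step 4: the initial ensemble.} To prove (ii), choose $m$ so large
that $\max(H,1)2^{-m}<\Delta$ and $|X_m-1|\le\delta_0/2$ on $D_0$. For
small enough $\sigma$, all realizations of $F_m$ with errors are then
admissible as $\mathcal A_0$, by continuity. Mirroring does not change
the law of the errors, so Eq.~\eqref{cost} with $j=k-m$ gives the
claim.

To prove (i), fix an integer $\kappa$ with $(\kappa-1)\ln2>H$. The two
blocks $F_n\tP$ and $\tP F_n$ are different, since they begin with
different seeds ($P=\tP$ would give $t=0$). Their matrices both tend to
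$1$ on $D_0$ as $n\to\infty$. Form $\mathcal A_0$ from $\kappa-1$ such
blocks, chosen freely with equal probabilities and followed by $F_n$.
For large $n$ this ensemble is admissible, with $N_0=\kappa2^n$. By
Eq.~\eqref{cost}, the set $\mathcal A_j$ has at least
$(2^{\kappa-1}e^{-H})^{2^j}$ members.

Consider now the two-sided sequences all of whose finite segments occur
in some $\mathcal A_j$. They obey Eq.~\eqref{bound}, and they form a
closed, shift-invariant set of topological entropy at least
\begin{equation}
[(\kappa-1)\ln2-H]/N_0>0 .
\end{equation}
By the variational principle \cite{W82}, this set carries an ergodic
measure of positive entropy. This completes the proof.

The last argument also applies to (ii) when the errors take finitely
many equally likely values. It gives a transparent ergodic ensemble
whose entropy is within $O(\Delta)$ of that of independent errors. For
the seed \eqref{single} with impedance ratio below $2$, the set $I$ can
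be any closed interval inside the open octave.

The stacks in (ii) remain opaque where the folded stack has
$\lambda>0$. Indeed, by Eq.~\eqref{TN} the norms of all segments grow
exponentially there, uniformly in their position. This property is
equivalent to uniform hyperbolicity, and it survives small changes of
the individual matrices \cite{Y04,Z20}.

{\it Quarter Stack Layered Medium.} For the RH-LH stack \eqref{minus}
with one cell as the seed, Eq.~\eqref{A} gives
\begin{equation}
\begin{aligned}
\cos\gamma&=\cos2\xi+2\sinh^2\!\alpha\,(\sin^2\varphi-\sin^2\xi),\\
t^2&=4\cosh^2\!\alpha\,\sin^22\xi .
\end{aligned}
\end{equation}
Without disorder $\cos\gamma\ge1$, and waves pass only at the isolated
resonances $\varphi=s\pi$ with integer $s$. The corresponding gap is
also found in Fibonacci and Thue-Morse stacks \cite{MDS07}. For strong
variations, in contrast, Eq.~\eqref{W} holds near $\xi=\pi/4$ for any
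$\varphi$, provided that $r^2<1/9$.

Weak disorder also opens a window, and it does so at any contrast. Take
as the seed a run of $\ell$ identical cells, and let
$\varphi=s\pi+u\xi$. Since $A'(0)=J\cosh\alpha+K\sinh\alpha$, the matrix
of one cell is $1+2\xi\cosh\alpha\,(J+urK)+O(\xi^2)$. We choose $\ell$
so that $2\ell\xi\cosh\alpha\to\theta=5\pi/12$ as $\xi\to0$. Then
\begin{equation}
P\to\exp[\theta(J+urK)],
\end{equation}
uniformly for bounded $u$. At $u=0$ the limit has
$\cos\gamma=\cos\theta<1/2$ and $t^2=4\sin^2\theta<4$. By continuity,
these inequalities persist for $|ur|$ below an absolute constant.
Hence, for all sufficiently weak disorder the resonance can be
broadened into a window of width proportional to $\xi/|r|$. In this
window (i) holds with $p=0$.

The mechanism differs from that of Ref.~\cite{IM09}. A sequence $\xi_n$
of positive entropy is not a function of its past, so its linear
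prediction error is nonzero. By the Szeg\H{o}-Kolmogorov formula, its
spectral density is positive almost everywhere. The transparency is
exact although the power spectrum has no gap.

{\it Selective Transmission.} At small contrast the windows can be
prescribed. Let $I$ and $I'$ be disjoint compact sets of positive
frequencies. We claim that for all sufficiently small $|r|$ there is a
seed for which (i) and (ii) hold on $I$ with $p=0$, while the folded
stack has $\lambda>0$ on $I'$. The argument follows the ideas of
ensemble control \cite{LK06}.

Conjugation by $J$ reverses the sign of $r$, so we take $r>0$. Call a
matrix function on $I\cup I'$ {\it attainable} if, for any given
accuracy, it is uniformly approximated by a stack for all small enough
$r$. Products and uniform limits of attainable functions are
attainable. Single layers give $e^{\omega\tau J}$ for either sign of
$\tau$. A run of $n\to\infty$ cells with both optical widths equal to
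$v/(2n\sinh\alpha)$ gives $e^{\omega vK}$ for any $v>0$. Conjugating the
latter by the former and using the Lie product formula, we attain
\begin{equation}\label{boost}
\exp[K\,{\rm Re}f(\omega)+JK\,{\rm Im}f(\omega)]
\end{equation}
for every $f$ in the closed convex cone generated by the functions
$\omega e^{2i\omega\tau}$, $\tau\in\mathbb R$.

This cone contains all continuous $f$. Otherwise, by the Hahn-Banach
theorem, there is a nonzero complex measure $\nu$ on $I\cup I'$ such
that $h(\tau)={\rm Re}\int\omega e^{2i\omega\tau}d\nu\ge0$ for all
$\tau$. The spectrum of $h$ avoids a neighborhood of zero, so its
integral against a wide Fej\'er kernel vanishes. Then $h\equiv0$ and
$\nu=0$, which is a contradiction.

The matrices \eqref{boost} with constant $f$ generate
$SL(2,\mathbb R)$ and include their inverses. We can therefore attain
the function equal to $e^{\theta J}$ on $I$, with $\theta=5\pi/12$, and
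to $e^{K}$ on $I'$. A seed close to it has $|\cos\gamma|<1/2$ and
$t^2<4$ on $I$, and it satisfies the second line of Eq.~\eqref{window}
on $I'$. This proves the claim.

{\it Oblique Incidence.} A frequency-independent negative index is an
idealization, since passive LH media are dispersive. Our results have a
version that does not rely on it. Fix a frequency at which $|n_b|=n_a$,
and let the wave travel at an angle $\vartheta$ to the normal. All
phases are multiplied by $\cos\vartheta$. The ratio of the effective
impedances is $Z_a/Z_b$ for one polarization and $Z_b/Z_a$ for the
other, and the two cases are conjugate by $J$. All the statements above
thus hold for both polarizations, with $\omega\cos\vartheta$ in place of
$\omega$. For example, the folded stack \eqref{single} with
$\omega\tau=2\pi/3$ and $r^2\le1/3$ has $\lambda=0$ at all angles up to
$60^\circ$.

{\it Conclusion.} We obtained the exact LE of folded bi-layer stacks
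for arbitrary contrast and width variations, including the stack of
zero average index. With LH layers the LE vanishes on frequency
intervals, and we proved that this can also occur for random widths
with finitely many values and positive entropy. The results concern
specially designed correlations, and they do not extend the formula of
Ref.~\cite{IM09} to arbitrary power spectra. The random ensembles are
built on a dyadic hierarchy, and we do not claim that they are mixing or
that their transparency survives uncontrolled errors or absorption.
Whether every window can be made transparent at every contrast remains
open.

\end{document}
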